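\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\hh}{\mathcal{H}^1}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Discrepancy via the maximum principle]{Discrepancy for the planar Coulomb gas at low temperatures via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the planar Coulomb gas with $n$ particles at inverse temperature $\beta_n\gtrsim\log n$. Marceca and Romero proved that, almost surely for large $n$, the number of particles in a microscopic window differs from the prediction of the equilibrium measure by at most the perimeter of the window times logarithmic factors, even at the edge of the droplet. We give a short proof of this theorem, which also removes the logarithmic factors and all hypotheses on the shape of the droplet. The proof uses the maximum principle to bound the mollified electric field of the gas on the whole plane.
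\end{abstract}

\maketitle

\section{Introduction}

Let $Q:\C\to\R\cup\{+\infty\}$ be an \emph{external potential} and $\beta>0$ an \emph{inverse temperature}. The planar Coulomb gas is the random configuration $\{z_j\}_{j=1}^n$ with law
\[
d\pp_n^\beta=\frac{e^{-\beta H_n}}{Z_n^\beta}\,dA(z_1)\cdots dA(z_n),
\qquad
H_n=\sum_{j\ne k}\log\frac1{|z_j-z_k|}+n\sum_{j=1}^nQ(z_j).
\]
Our normalizations are $dA=\pi^{-1}dx\,dy$ and $\Delta=\frac14(\partial_{xx}+\partial_{yy})$.

On large scales the gas is described by the \emph{equilibrium measure} $\mu$, which minimizes
\[
\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu
\]
among compactly supported probability measures. Its support $S$ is called the \emph{droplet}. Two assumptions are in force throughout:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $Q$ is lower semicontinuous, the set $\{Q<\infty\}$ has positive capacity, and $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$;
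\item\label{c2} $Q$ is of class $C^2$ on a neighborhood of $S$.
\end{enumerate}
It is classical \cite{SaTo,HeMa} that $\mu$ exists and is unique under \ref{c1}, and that under \ref{c2}
\begin{equation}\label{eq_mu}
d\mu=\chi_S\,\Delta Q\,dA.
\end{equation}

We compare the number $\#[E]$ of particles in a set $E$ of size about $n^{-1/2}$ with $n\mu(E)$, in the \emph{low temperature regime} of \cite{Am18}:
\begin{equation}\label{eq_lt}
\beta=\beta_n\ge c\log n,\qquad c>0.
\end{equation}
One configuration is drawn for each $n$, and almost sure statements refer to $\prod_n\pp_n^{\beta_n}$. Area is denoted by $|\cdot|$ and one-dimensional Hausdorff measure by $\hh$.

\subsection{Discrepancies near the boundary}
Equidistribution under \eqref{eq_lt} was established by Ameur and Romero \cite{AmRo}, following work of Ameur and Ortega-Cerd\`a \cite{AmOC} on minimizers of $H_n$ (Fekete configurations). For a disk of radius $R/\sqrt n$ at the edge of the droplet, the error in \cite{AmRo} is $O(R^{5/3}\log R)$. Marceca and Romero \cite[Theorem 1.1]{MaRo} treated translates of $\Omega/\sqrt n$, for any compact domain $\Omega$ with connected boundary and $|\Omega|\ge2$, and reduced the error to
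\begin{equation}\label{eq_old}
C(c,Q)\,\hh(\partial\Omega)\sqrt{\log|\Omega|}\,\log(1+\log|\Omega|).
\end{equation}
The purpose of this article is to give an elementary proof of their theorem. It comes out in the following stronger form.

\begin{theorem}\label{th_main}
Let $Q$ satisfy \ref{c1} and \ref{c2}, and let $\beta_n\ge c\log n$ with $c>0$. There is a deterministic constant $C=C(Q)$ such that, almost surely, every compact set $\Omega\subseteq\C$ with connected boundary and $|\Omega|\ge1$ satisfies
\begin{multline}\label{eq_main}
\limsup_{n\to\infty}\sup_{p\in\C}\Big|\#\big[p+\Omega/\sqrt n\big]-\tfrac n\pi\Delta Q(p)\,\big|(p+\Omega/\sqrt n)\cap S\big|\Big|\\
\le C\,(1+c^{-1})\,\hh(\partial\Omega).
\end{multline}
(The term containing $\Delta Q(p)$ is read as $0$ if the window does not meet $S$.)
\end{theorem}

When $|\Omega|\ge2$, the product of the logarithmic factors in \eqref{eq_old} exceeds $2/5$, so Theorem~\ref{th_main} implies \cite[Theorem 1.1]{MaRo}. That result also assumes that $Q$ is real-analytic with $\Delta Q>0$ near $S$, that $S$ is connected and has no singular boundary points, and that $S$ is the whole coincidence set of the associated obstacle problem. None of these hypotheses is needed here.

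\subsection{Discrepancies in the bulk}
Away from $\partial S$, errors of the order of the perimeter were already known. They were obtained by Rota Nodari and Serfaty \cite{RoSe} for Fekete configurations and by Armstrong and Serfaty \cite{ArSe} at positive temperature. Under \eqref{eq_lt}, \cite[Theorem 1.2]{MaRo} gives such an error for windows at distance at least $Mn^{-1/2}\log n$ from $S^c$, with a proof separate from the one for the boundary. Theorem~\ref{th_main} contains this last result too, and its proof makes no distinction between bulk, boundary and exterior.

\subsection{Technical overview and methods}
The proof of \eqref{eq_old} starts from the sampling and interpolation inequalities of \cite{AmRo}, and compares particle counts with eigenvalue counts of Toeplitz operators. It passes to the limit using the boundary universality theorem of Hedenmalm and Wennman \cite{HeWe}, and then transfers the spectral estimates of \cite{MaRo2} to the limiting operators. We use none of these results. Our tools are \eqref{eq_mu}, Frostman's inequalities, and basic properties of subharmonic functions.

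Magnify the plane by $\sqrt n$ and regard the equilibrium measure as a neutralizing background. At low temperature, each particle almost maximizes the logarithmic potential created by the background and the other particles. We call this property \emph{stability}. It is the only probabilistic input, and it is read off from the conditional law of one particle.

Stability compares the potential next to a particle with the potential anywhere else. The main point is to obtain a similar comparison at a location which may be far from all particles. For this we delete one unit of background charge. The resulting potential tends to $+\infty$ at infinity and is still superharmonic away from the particles, so, once mollified, it attains its minimum next to one of them. This leads to a uniform bound for the mollified electric field, and an integration by parts then bounds the discrepancy.

Several ingredients have precedents. Stability is a bound on weighted Lagrange polynomials, with the potential of $\mu$ in place of $Q$. Lemma~\ref{lem_stable}, which establishes it, is a variant of estimates of Ameur \cite{Am18,Am21} and Ameur and Romero \cite{AmRo} and rests on the same idea; it is also close to Thoma's isotropic averaging \cite{Th1,Th2}. Moving one particle, splitting off a unit of background charge and applying the minimum principle are the ingredients of Lieb's separation argument; see \cite{RoSe}, and \cite{LRY} for its development into upper bounds on the density. Here they serve to control a deficit of particles as well as an excess. For points on a line, Blatt \cite{Bl} and Totik \cite{To} derived discrepancy estimates by potential theory from an upper bound on a polynomial and a lower bound on its derivative at the zeros. The passage from a bounded field to a discrepancy bound is standard; see Sodin and Tsirelson \cite{SoTs}. The step that we believe to be new is Proposition~\ref{prop_field}.

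\subsection{Further remarks}
Theorem~\ref{th_main} is deduced from an estimate for finite $n$, any $\beta\ge1$ and arbitrary bounded Borel windows (Theorem~\ref{th_gen}). The argument also applies to Fekete configurations (Remark~\ref{rem_fekete}). It gives no information on Toeplitz operators, so it does not recover the spectral estimates of \cite{MaRo}, which have their own interest.

\subsection*{Organization}
Section~\ref{sec_pre} collects standard facts. Section~\ref{sec_field} is deterministic and bounds the field and the discrepancy of a stable configuration. Section~\ref{sec_gas} shows that the gas is stable and completes the proof.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation and basic facts}
The closed disk with center $z$ and radius $r$ is $B_r(z)$. We fix $K\ge1$ such that $\Delta Q\le K$ on a neighborhood of $S$. The constants $C$, and those implicit in $\lesssim$, depend only on $Q$; in Section~\ref{sec_field} they depend only on $K$.

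We identify a function $f$ with the measure $f\,dA$, also in convolutions. The potential of a compactly supported signed measure $\rho$ is
\[
L\rho(z)=\int\log|z-w|^2\,d\rho(w).
\]
Then $\Delta L\rho=\rho$, and $L\rho(z)=\rho(\C)\log|z|^2+o(1)$ as $z\to\infty$. If $\rho$ has bounded density, $L\rho$ is continuous.

Frostman's inequalities \cite[Theorem I.1.3]{SaTo} state that, for a suitable constant $\gamma$, the function $V=Q-L\mu-\gamma$ satisfies
\begin{equation}\label{eq_frost}
V\ge0\ \text{ almost everywhere},\qquad V\le0\ \text{ everywhere on }S.
\end{equation}

We fix a smooth radial function $\phi\ge0$, supported in $B_1(0)$, with $\int\phi\,dA=1$, and set $\ell=L\phi$. The function $\ell$ is smooth and radial, and $\ell(z)=\log|z|^2$ for $|z|\ge1$ by the mean value property. In particular,
\begin{equation}\label{eq_ell}
\ell(z)\ge2\log(1+|z|)-C,\qquad z\in\C.
\end{equation}

\subsection{Subharmonic functions}
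By the maximum principle, an upper semicontinuous function on $\C$ which is subharmonic outside a non-empty compact set $X$ and tends to $-\infty$ at infinity attains its maximum on $X$.

We write $\Delta f\ge-K$ to mean that $f+K|\cdot|^2$ is subharmonic. If this holds near $B_r(z)$, the sub-mean value inequality for $f+K|\cdot-z|^2$ reads
\begin{equation}\label{eq_mean}
f(z)\le\frac1{r^2}\int_{B_r(z)}f\,dA+\frac{Kr^2}2.
\end{equation}
Thus a function of this kind that nearly reaches an upper bound at one point nearly reaches it on average.

\begin{lemma}\label{lem_mean}
Suppose that $\Delta f\ge-K$ on $\C$, that $f\le M$ on $B_3(w)$, and that $f(z)\ge M-s$ for some $z\in B_1(w)$. Then
\[
\int_{B_1(w)}|f-M|\,dA\le4s+8K.
\]
\end{lemma}

\begin{proof}
Since $B_1(w)\subseteq B_2(z)\subseteq B_3(w)$, the integral is at most $\int_{B_2(z)}(M-f)\,dA$. Now apply \eqref{eq_mean} with $r=2$.
\end{proof}

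\subsection{Boundary layers}
The geometry of the window enters only through a well-known covering estimate.

\begin{lemma}\label{lem_tube}
If $\Omega\subseteq\C$ is compact, $\partial\Omega$ is connected and $|\Omega|\ge1$, then $|\partial\Omega+B_4(0)|\le50\pi\,\hh(\partial\Omega)$.
\end{lemma}

\begin{proof}
Take a maximal family $y_1,\dots,y_N\in\partial\Omega$ with mutual distances greater than $1$. The disks $B_5(y_i)$ cover $\partial\Omega+B_4(0)$, which therefore has area at most $25\pi N$. No disk of radius $1/2$ contains $\partial\Omega$, since it would then contain $\Omega$. By connectedness, the $1$-Lipschitz function $|\cdot-y_i|$ maps $\partial\Omega\cap B_{1/2}(y_i)$ onto $[0,1/2]$. These $N$ subsets of $\partial\Omega$ are disjoint, so $N/2\le\hh(\partial\Omega)$.
\end{proof}

\section{The electric field of a stable configuration}\label{sec_field}

\subsection{Stability}
In this section $x_1,\dots,x_n$ are points of $\C$, and $\sigma$ is any compactly supported measure with
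\begin{equation}\label{eq_sigma}
0\le\sigma\le K\,dA,\qquad\sigma(\C)=n.
\end{equation}
We write
\[
\nu=\sum_{j=1}^n\delta_{x_j},\qquad u=L(\nu-\sigma),\qquad u_j=L(\nu-\delta_{x_j}-\sigma).
\]
The functions $u,u_j:\C\to[-\infty,\infty)$ are continuous, and $\Delta u,\Delta u_j\ge-K$. At infinity, $u\to0$ and $u_j\to-\infty$. Since $u_j$ is subharmonic off the support of $\sigma$, its maximum
\[
M_j=\max_\C u_j
\]
is attained on that support.

\begin{definition}
The configuration $\{x_j\}_{j=1}^n$ is \emph{$t$-stable} if $u_j(x_j)\ge M_j-t$ for every $j$.
\end{definition}

\subsection{A uniform bound for the field}
The mollified potential is the smooth function
\[
U=\phi*u=\ell*(\nu-\sigma).
\]

\begin{prop}\label{prop_field}
If $\{x_j\}_{j=1}^n$ is $t$-stable and $t\ge1$, then $|\nabla U|\lesssim t$ on $\C$.
\end{prop}

\begin{proof}
\emph{Step 1: Near the particles.} Let $X=\bigcup_jB_1(x_j)$. We claim that there is a number $D$, with $0\le D\lesssim t$, such that
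\begin{equation}\label{eq_near}
u(z)\le U(w)+\ell(w-z)+D,\qquad z\in\C,\ w\in X.
\end{equation}
Let $w\in B_1(x_j)$. Stability and Lemma~\ref{lem_mean} give $\int_{B_1(w)}|u_j-M_j|\,dA\lesssim t$. As $\ell$ is bounded below,
\[
U(w)=\phi*u_j(w)+\ell(w-x_j)\ge M_j-Ct.
\]
On the other hand, $|z-x_j|\le1+|w-z|$, so by \eqref{eq_ell}
\[
u(z)=u_j(z)+\log|z-x_j|^2\le M_j+\ell(w-z)+C.
\]
The two inequalities give \eqref{eq_near}.

\medskip
\noindent\emph{Step 2: Deleting a unit of charge.} For an arbitrary $w\in\C$, consider the set where the inequality in \eqref{eq_near} fails,
\[
E_w=\{z\in\C:\ u(z)>U(w)+\ell(w-z)+D\}.
\]
We claim that $\sigma(E_w)<1$. If not, $\tau=\sigma|_{E_w}/\sigma(E_w)$ is a probability measure with $\tau\le\sigma$. Set
\[
F=U+\ell*\tau=\ell*\big(\nu-(\sigma-\tau)\big).
\]
Outside $X$ we have $\Delta F=-\phi*(\sigma-\tau)\le0$. Moreover $F\to+\infty$ at infinity, because $\nu-\sigma+\tau$ has total mass $1$. Hence $F$ attains its minimum at some $w'\in X$. Integrate against $\tau$ both the inequality defining $E_w$ and the inequality \eqref{eq_near} at $w'$. This gives
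\[
F(w)<\int u\,d\tau-D\le F(w'),
\]
which contradicts the choice of $w'$.

\medskip
\noindent\emph{Step 3: A doubling estimate.} We show that
\begin{equation}\label{eq_double}
\max_{B_3(w)}u\le\max_{B_1(w)}u+D+C,\qquad w\in\C.
\end{equation}
After a translation, $w=0$. Let $m=\max_{B_1(0)}u$, and put
\[
f(z)=u(z)-\log|z|^2-m-D,\qquad E=\{z:\ |z|>1,\ f(z)>0\}.
\]
The set $E$ is open and bounded. Since $f\le0$ on the unit circle, $f\le0$ on $\partial E$. Since $U(0)\le m$, we have $E\subseteq E_0$, and so $\sigma(E)<1$ by Step 2. We compare $f$ with the continuous function
\[
G(z)=2\int_E\log\frac{2|z||\zeta|}{|z-\zeta|}\,d\sigma(\zeta),\qquad|z|\ge1.
\]
It is non-negative, because $|z-\zeta|\le2|z||\zeta|$ when $|z|,|\zeta|\ge1$. In $E$ we have $\Delta(f-G)=(\nu-\sigma)+\sigma\ge0$. By the maximum principle $f\le G$ in $E$, and hence on all of $\{|z|\ge1\}$. Finally, if $1\le|z|\le3$, then $|\zeta|\le|z-\zeta|+3$ and
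\[
G(z)\le2\int_E\Big(\log6+\frac3{|z-\zeta|}\Big)d\sigma(\zeta)\le2\log6+6(1+2K).
\]
To integrate $1/|z-\zeta|$ we used $\sigma\le K\,dA$ on $B_1(z)$ and $\sigma(E)<1$ elsewhere. This proves \eqref{eq_double}.

\medskip
\noindent\emph{Step 4: Conclusion.} Let $w\in\C$ and $M=\max_{B_3(w)}u$. By \eqref{eq_double}, Lemma~\ref{lem_mean} applies to $u$ with $s=D+C$. Since $\int\nabla\phi\,dA=0$,
\[
|\nabla U(w)|=\big|\nabla\phi*(u-M)(w)\big|\lesssim\int_{B_1(w)}|u-M|\,dA\lesssim t.\qedhere
\]
\end{proof}

\subsection{From the field to the discrepancy}

\begin{coro}\label{cor_disc}
If $\{x_j\}_{j=1}^n$ is $t$-stable and $t\ge1$, then every bounded Borel set $\Omega\subseteq\C$ satisfies
\[
|\nu(\Omega)-\sigma(\Omega)|\lesssim t\,|\partial\Omega+B_4(0)|.
\]
\end{coro}

\begin{proof}
Write $T_r=\partial\Omega+B_r(0)$, and define
\[
h^+=\phi*\chi_{\Omega\cup T_2},\qquad h^-=\phi*\chi_{\Omega\setminus T_2},\qquad g^\pm=\phi*h^\pm.
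\]
As $\phi*\phi$ is supported in $B_2(0)$, we have $0\le g^-\le\chi_\Omega\le g^+\le1$. Outside $T_4$, the functions $g^\pm$ and $h^\pm$ agree with $\chi_\Omega$ and are locally constant. Also $|\nabla h^\pm|\lesssim1$. By Proposition~\ref{prop_field},
\[
\Big|\int g^\pm\,d(\nu-\sigma)\Big|=\Big|\int h^\pm\,\Delta U\,dA\Big|=\frac14\Big|\int\nabla h^\pm\cdot\nabla U\,dA\Big|\lesssim t\,|T_4|.
\]
The claim follows, since $\sigma(T_4)\lesssim|T_4|$ and
\[
\int g^-\,d(\nu-\sigma)-\sigma(T_4)\le\nu(\Omega)-\sigma(\Omega)\le\int g^+\,d(\nu-\sigma)+\sigma(T_4).\qedhere
\]
\end{proof}

\section{Discrepancy of the Coulomb gas}\label{sec_gas}

\subsection{Stability of random samples}
We apply Section~\ref{sec_field} to the magnified gas,
\[
x_j=\sqrt n\,z_j,\qquad\sigma(E)=n\,\mu(E/\sqrt n).
\]
The measure $\sigma$ has support $\sqrt n\,S$, and it satisfies \eqref{eq_sigma} by \eqref{eq_mu}.

\begin{lemma}\label{lem_stable}
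There are constants $C$ and $n_0$, depending only on $Q$, such that for $n\ge n_0$, $\beta\ge1$ and $t>0$,
\[
\pp_n^\beta\big(\{x_j\}_{j=1}^n\text{ is not $(K+t)$-stable}\big)\le Cn^2e^{-\beta t}.
\]
\end{lemma}

\begin{proof}
By \ref{c1}, there is $\varepsilon>0$ such that $V(z)\ge\varepsilon\log|z|$ for large $|z|$. Choose $n_0\ge3/\varepsilon$ so large that $Q$ is $C^2$, with $\Delta Q\le K$, near $S+B_{1/\sqrt{n_0}}(0)$. Let $V_n(z)=nV(z/\sqrt n)$. Since $V\ge0$ almost everywhere,
\begin{equation}\label{eq_vol}
\int_\C e^{-\beta V_n}\,dA\le n\int_\C e^{-n_0V}\,dA\le Cn.
\end{equation}

Fix $j$ and condition on the points $x_k$, $k\ne j$. These determine $u_j$ and $M_j$. The conditional density of $x_j$ is proportional to $e^{\beta f}$, where
\[
f(z)=u_j(z)-V_n(z)=\sum_{k\ne j}\log|z-x_k|^2-nQ(z/\sqrt n)+\text{const}.
\]
Let $y\in\sqrt n\,S$ be a point with $u_j(y)=M_j$. Then $f(y)\ge M_j$ by \eqref{eq_frost}, and $\Delta f\ge-K$ near $B_1(y)$. Jensen's inequality and \eqref{eq_mean} yield
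\[
\int_\C e^{\beta f}\,dA\ge\exp\Big(\beta\int_{B_1(y)}f\,dA\Big)\ge e^{\beta(M_j-K)}.
\]
On the other hand, by \eqref{eq_vol},
\[
\int_{\{u_j<M_j-K-t\}}e^{\beta f}\,dA\le Cn\,e^{\beta(M_j-K-t)}.
\]
Dividing, we see that the event $u_j(x_j)<M_j-K-t$ has probability at most $Cne^{-\beta t}$. It remains to sum over $j$.
\end{proof}

\subsection{Discrepancy}
We first state the estimate for finite $n$ and general windows.

\begin{theorem}\label{th_gen}
Let $Q$ satisfy \ref{c1} and \ref{c2}. There are constants $C$ and $n_0$, depending only on $Q$, such that the following holds for $n\ge n_0$, $\beta\ge1$ and $t>0$. Outside an event of $\pp_n^\beta$-probability at most $Cn^2e^{-\beta t}$,
\begin{equation}\label{eq_gen}
\Big|\#\big[p+\Omega/\sqrt n\big]-n\,\mu(p+\Omega/\sqrt n)\Big|\le C(1+t)\,|\partial\Omega+B_4(0)|
\end{equation}
for all $p\in\C$ and all bounded Borel sets $\Omega\subseteq\C$ simultaneously.
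\end{theorem}

\begin{proof}
Outside the event in Lemma~\ref{lem_stable}, apply Corollary~\ref{cor_disc} to the set $\sqrt n\,p+\Omega$, with $K+t$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Take $t=4/c$ in Theorem~\ref{th_gen}. By \eqref{eq_lt}, for large $n$ we have $\beta_n\ge1$ and the exceptional event has probability at most $Cn^{-2}$. By the Borel--Cantelli lemma, almost surely \eqref{eq_gen} holds for all large $n$, all $p$ and all $\Omega$. For $\Omega$ as in the statement, Lemma~\ref{lem_tube} bounds the right-hand side of \eqref{eq_gen} by $C(1+c^{-1})\hh(\partial\Omega)$.

It remains to compare the two predictions for the number of particles in $W=p+\Omega/\sqrt n$. Both vanish if $W\cap S=\varnothing$. Otherwise, let $R=\max_{z\in\Omega}|z|$. For large $n$, \eqref{eq_mu} gives
\[
\Big|n\,\mu(W)-\tfrac n\pi\Delta Q(p)\,|W\cap S|\Big|\le\frac{|\Omega|}\pi\sup_{\substack{z\in S\\|z-w|\le R/\sqrt n}}|\Delta Q(z)-\Delta Q(w)|.
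\]
The right-hand side does not depend on $p$. It tends to $0$ because $\Delta Q$ is uniformly continuous on a compact neighborhood of $S$. This proves \eqref{eq_main}.
\end{proof}

\begin{rema}
The boundary of the window need not be connected. Suppose instead, as in \cite[Theorem 4.4]{MaRo}, that $\hh(\partial\Omega\cap B_r(y))\ge\kappa r$ for all $y\in\partial\Omega$ and $0<r\le\eta$. In the proof of Lemma~\ref{lem_tube} we then have $N\kappa\min\{1/2,\eta\}\le\hh(\partial\Omega)$. Hence \eqref{eq_main} holds with the extra factor $(1+\eta^{-1})/\kappa$.
\end{rema}

\begin{rema}\label{rem_fekete}
Suppose that $V\ge0$ everywhere, which is the case if $Q$ is continuous, and that $\{z_j\}_{j=1}^n$ minimizes $H_n$. In the notation of the proof of Lemma~\ref{lem_stable}, $x_j$ maximizes $f$, so $u_j(x_j)\ge f(x_j)\ge f(y)\ge M_j$. Fekete configurations are therefore $0$-stable after magnification, and Corollary~\ref{cor_disc} shows that they satisfy \eqref{eq_gen} with $t=0$, for every $n$.
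\end{rema}

\end{document}
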